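\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand\sE{{\mathcal E}}
\newcommand\sL{{\mathcal L}}
\newcommand\sO{{\mathcal O}}
\newcommand\sX{{\mathcal X}}
\newcommand\sY{{\mathcal Y}}
\newcommand\sC{{\mathcal C}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\bP{{\mathbb P}}
\DeclareMathOperator{\Loc}{Locus}

\begin{document}
\title{Contact Manifolds: One-Forms and K\"ahler Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a compact contact manifold in Fujiki's class $\sC$ is a projectivised tangent bundle if it has a holomorphic $1$-form without zeros. This applies to every almost homogeneous one with $b_1>0$. We then prove that every global K\"ahler deformation of a compact K\"ahler contact manifold of dimension $2n+1$ with $b_2\geq2$ is a $\bP_n$-bundle. No assumption on dimension, homogeneity, cohomology or projectivity is needed.
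\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a complex manifold of dimension $2n+1\geq 3$. A contact structure on $X$ is given by a line bundle $L$ and a form $\theta\in H^0(X,\Omega^1_X\otimes L)$ such that $\theta\wedge(d\theta)^n$ has no zeros; thus $-K_X=(n+1)L$. The basic examples are the bundles $\bP(T_Y)$ of tangent hyperplanes.

Peternell and Schrack \cite[Theorem 1.1]{PS12} showed that an almost homogeneous compact K\"ahler contact manifold with $b_2\geq2$ is of this form. The projective case was known from \cite{KPSW00,De02}, and Liu \cite{Li26} has now removed the symmetry assumption in the K\"ahler case. For $b_2=1$, the homogeneity conjecture is the subject of the recent manuscripts \cite{OAI26,HLW26}, which we do not use.

In \cite[\S3.4]{PS12} it is asked what happens in class $\sC$, that is, when $X$ is only bimeromorphic to a K\"ahler manifold. The structure results we know of concern threefolds. In particular, Frantzen and Peternell \cite{FP09} treated the threefolds which are not rationally connected. We prove the following in all dimensions.

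\begin{theorem}\label{A}
Let $X$ be a compact contact manifold in class $\sC$.
\begin{enumerate}
\item If $X$ has a holomorphic $1$-form without zeros, then $X\simeq\bP(T_Y)$ for a compact manifold $Y$. This holds in particular if $X$ is almost homogeneous and $b_1(X)>0$.
\item If $X$ is not rationally connected, let $X^\circ$ be a dense Zariski open set on which the rational quotient is a proper submersion. Then $X^\circ\simeq\bP(T_{Y^\circ})$ for a manifold $Y^\circ$.
\end{enumerate}
\end{theorem}

The proof uses neither Mori theory nor minimal rational curves. It studies the weights of a local circle action on the symplectic cone over $X$.

Our second subject is the deformation problem of \cite{PS12}. By a \emph{family} we mean a proper holomorphic submersion $\sX\to\Delta$ onto a disc, with connected fibres $X_t$. According to \cite[Theorem 1.2]{PS12}, a projective limit of $\bP(T_{\bP_{n+1}})$ is a projective bundle over $\bP_{n+1}$. For limits of other manifolds $\bP(T_{Y_t})$, a bundle structure is obtained in \cite[Theorem 5.9]{PS12} under three assumptions: the family is projective, $H^1(\sO_{X_t})=H^2(\sO_{X_t})=0$, and either $\dim X_t\leq5$ or the even Betti numbers of $Y_t$ are $1$ in low degrees. Limits of products of a torus and a projective space are treated in \cite[\S7]{PS12}. We remove all three assumptions, and we need only one fibre to be contact.

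\begin{theorem}\label{B}
Let $\sX\to\Delta$ be a family of compact K\"ahler manifolds of dimension $2n+1$. Suppose that one fibre is a contact manifold with $b_2\geq2$. Then over a neighbourhood of each point of $\Delta$ we have
\[
\sX\simeq\bP(\sE),
\]
where $\sE$ is a vector bundle of rank $n+1$ on the total space of a family $\sY$ of compact K\"ahler manifolds. A fibre $X_t$ is contact if and only if $\sE|Y_t\simeq T_{Y_t}$ up to a twist by a line bundle.

More generally, every manifold joined to such a contact manifold by a chain of families of compact K\"ahler manifolds is a $\bP_n$-bundle.
\end{theorem}

Since being K\"ahler is an open condition, this covers all K\"ahler limits of manifolds $\bP(T_{Y_t})$. The contact structure itself may be lost in the limit, in every dimension \cite[\S6]{PS12}.

The main difficulty is to exclude fibres of excess dimension. For projective manifolds this is the situation of the scroll conjecture of Beltrametti and Sommese \cite[14.1.10]{BS95}; see \cite{Ei85,Wi91b} for very ample polarisations and \cite{HN13} for a birational description. We need a version for K\"ahler manifolds with no contraction given in advance, and we prove it in Section~\ref{sec:fib}.

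Both theorems leave questions open. We do not treat rationally connected non-K\"ahler manifolds, and in Theorem~\ref{A}(2) we do not prove that the bundle extends to $X$. In Theorem~\ref{B} we have not been able to allow non-K\"ahler fibres.

We use the following standard facts on cycle spaces \cite{Fk78}. For a compact manifold in class $\sC$, their irreducible components are compact and in class $\sC$. For a family of K\"ahler manifolds, the components of the relative cycle space are proper over $\Delta$. Limits of rational curves have rational components.

\section{One-forms and the almost homogeneous case}

Theorem~\ref{A} will follow from a statement in which $X$ need not be compact. The foliation used in its proof already appears in \cite[Proposition 2.11]{KPSW00} and in \cite{Li26}.

\begin{proposition}\label{oneform}
Let $X$ be a contact manifold with a closed holomorphic $1$-form $\alpha$ without zeros. Let $r\colon X\to B$ be a proper submersion whose fibres $X_b$ are connected, uniruled and in class $\sC$; the base may be a point. Then $X\simeq\bP(T_Y)$, and the fibres of $X\to Y$ do not depend on $\alpha$.
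\end{proposition}

\begin{proof}
Let $M\subset T^*X$ be the complement of the zero section in $L^{-1}$. Let $\lambda$ be the tautological form and $e$ the Euler field on $M$. Then $\omega=d\lambda$ is symplectic and $\iota_e\omega=\lambda$. Define vector fields $v,w$ by
\[
\iota_v\omega=\alpha,\qquad w=e-v .
\]
The field $v$ has no zeros, and
\begin{equation}\label{hom}
[e,v]=-v,\qquad \mathrm{Lie}_w\,\omega=\omega .
\end{equation}
So $v$ induces a map $\bar v\colon L\to T_X$. Its zero set $Z$ is the locus where $\alpha$ is proportional to $\theta$. The zero set of $w$ is $\{\lambda=\alpha\}$, and it maps homeomorphically onto $Z$.

\medskip\noindent\emph{Step 1. The leaves are rational.}
A free rational curve in $X_b$ has positive $L$-degree, so $H^0(X_b,L^{-1})=0$. For a local function $g$ on $B$, the function $v(g)$ is a section of $L^{-1}$, hence zero. Thus $\bar v$ is tangent to the fibres of $r$. Moreover $X_b\not\subset Z$, since $\alpha$ trivialises $L^{-1}$ along $Z$.

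The foliation defined by $\bar v$ on $X_b$ has positive degree on a general free rational curve. Such a curve avoids any given set of codimension two. So on a K\"ahler modification of $X_b$, the canonical bundle of the foliation is not pseudo-effective. By Brunella's theorem \cite{Br06}, the general leaf lies in a rational curve. Passing to limits in the cycle space of $X_b$, we see that every leaf in $X\setminus Z$ lies in a rational curve.

Let $\nu\colon\bP_1\to X$ be the normalisation of such a curve, and put $k=\deg\nu^*L$. Vector fields lift to normalisations \cite{Se66}. Hence $v$ lifts to a field of weight $-1$ without zeros on $\widehat C=\bP_1\times_XM$.

If $k\neq0$, the bundle of invariant vector fields on $\widehat C$, which is the Atiyah bundle of $\sO(k)$, equals $\sO(1)^{\oplus2}$. It contains $\sO(k)$, so $k\leq1$. A general leaf in $X_b$ is free, and therefore has $k=1$. In this case $\widehat C=\bC^2\setminus\{0\}$ and $v$ is constant. So $w$ is the Euler field centred at another point of $\bC^2$, and its flow has period $2\pi i$.

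\medskip\noindent\emph{Step 2. Linearisation.}
Near a zero $z$ of $w$, the flow of $w$ is defined for all times in $i[0,2\pi]$. By Step 1 the time $2\pi i$ map is the identity on a dense set, hence everywhere near $z$. So $w$ generates a local circle action. In suitable coordinates it is therefore linear and diagonal, with integer eigenvalues.

By \eqref{hom}, the $2n+2$ eigenvalues come in pairs $(a,1-a)$, and $e(z)=v(z)$ is an eigenvector with eigenvalue $1$. Choose an invariant hyperplane $H$ complementary to $e(z)$. It maps locally isomorphically to $X$, and $w|H$ corresponds to a unit times $\bar v$.

\medskip\noindent\emph{Step 3. All eigenvalues are $0$ or $1$.}
Let $\nu$ be as in Step 1, and let $z_j\in\nu^{-1}(Z)$, with local parameter $u$. Near $z_j$, the field $w|H$ lifts to $\xi(u)\partial_u$. Let $x$ be a linear coordinate on $H$, of weight $\epsilon$, which is not constant on this branch. Then $\xi x'=\epsilon x$. Hence $\xi$ has a simple zero, and
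\begin{equation}\label{mult}
\epsilon=\mathrm{ord}_u(x)\cdot a_j,\qquad\text{where } a_j=\xi'(0).
\end{equation}
By periodicity, $a_j$ is a non-zero integer.

The lift of $\bar v$ is a section of $T_{\bP_1}\otimes\nu^*L^{-1}$, so there are $2-k$ points $z_j$. Let $h$ be the fibre coordinate on $\widehat C$ with $H=\{h=1\}$. Then $v=h^{-1}(h\partial_h-\xi\partial_u)$, and its orbits satisfy $dh/h=-du/\xi$. These orbits are the horizontal sections of a logarithmic connection on $\nu^*L^{-1}$, and the residue theorem gives $\sum 1/a_j=k$. Consequently
\begin{equation}\label{res}
\sum_j\Big(1+\frac1{a_j}\Big)=2 .
\end{equation}

Fix $b\in B$. The zeros of $w$ over $X_b$ form a compact set, so there is a largest eigenvalue $a$ among them. Suppose $a\geq2$. Apply \eqref{res} to the leaf containing a coordinate axis of weight $a$, so that $a_1=a$. The remaining terms add up to $1-1/a$. Each of them is $0$, or lies in $[\frac12,1)$, or exceeds $1$. Hence exactly one of them is non-zero, and for that term $a_j=-a$.

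By \eqref{mult}, $w$ has an eigenvalue $\leq-a$ at the corresponding point. Its partner is $\geq a+1$, a contradiction. So all eigenvalues are $\leq1$, and by the pairing they are $0$ or $1$.

\medskip\noindent\emph{Step 4. The bundle structure.}
Now $Z$ is smooth of codimension $n$, and near $Z$ the foliation is generated by $\sum_{i=1}^nx_i\partial_{x_i}$. By \eqref{res}, each leaf has $k=1$ and passes through $Z$ exactly once.

On the blow-up of $Z$ we obtain a regular foliation by smooth rational curves, each meeting the exceptional divisor $E$ once and transversally. By Reeb stability the blow-up is a $\bP_1$-bundle over $E$, with $E$ as a section. Its composition with $E\to Z$ descends to a submersion $p\colon X\to Y:=Z$.

A fibre of $p$ arises from a $\bP_1$-bundle over $\bP_{n-1}$ by blowing down a section with normal bundle $\sO(-1)$. So it is $\bP_n$, and $L$ restricts to $\sO(1)$. Since $H^0(\Omega^1_{\bP_n}(1))=0$, the form $\theta$ induces a surjection $p^*T_Y\to L$. The associated map $X\to\bP(T_Y)$ pulls $\sO(1)$ back to $L$. It is thus an isomorphism on every fibre, hence an isomorphism.

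Finally, $M$ is now the complement of the zero section in $T^*Y$. Any other admissible form $\alpha'$ comes from $Y$, and its field $v'$ is translation by $\alpha'$. Its leaves are therefore lines in the fibres of $p$, and it produces the same fibration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\widetilde X\to X$ be a K\"ahler modification. If $K_{\widetilde X}$ were pseudo-effective, then so would be $K_X$, and hence the pull-back of $L^{-1}$. By Demailly's theorem \cite{De02}, $\theta$ would then be integrable. So $K_{\widetilde X}$ is not pseudo-effective, and $X$ is uniruled by \cite{Ou25}.

(1) Holomorphic forms on $X$ are closed, so Proposition~\ref{oneform} applies with $B$ a point. Suppose that $X$ is almost homogeneous and $b_1>0$. Hodge decomposition gives a holomorphic $1$-form $\alpha\neq0$. Global vector fields span $T_X$ at a general point, so the constant $\alpha(\xi)$ is non-zero for some vector field $\xi$. Thus $\alpha$ has no zeros.

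(2) The rational quotient $r\colon X^\circ\to B$ has uniruled fibres, and $\dim B>0$. Apply Proposition~\ref{oneform} over coordinate charts of $B$, with $\alpha$ the differential of a coordinate. By its last assertion the resulting bundles glue.
\end{proof}

\section{Fibrations by projective spaces}\label{sec:fib}

Let $X$ be a compact K\"ahler manifold with K\"ahler class $\omega$. Call $\gamma\in H_2(X,\bR)$ \emph{indecomposable} if it is the class of a rational curve but is not a sum of two or more such classes. The rational curves of class $\gamma$ then form a compact space. For an irreducible component $V$ of this space, let $V_x$ be the set of its members through $x$.

\begin{lemma}\label{unsplit}
Let $\gamma$ be indecomposable and $x\in\Loc(V)$.
\begin{enumerate}
\item Only finitely many rational curves of class $\gamma$ pass through two given distinct points.
\item $\dim\Loc(V)+\dim\Loc(V_x)\geq\dim X-K_X\cdot\gamma-1$.
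\item Let $S\subset\Loc(V_x)$ be an irreducible subvariety. If $\delta\in H^2(X,\bR)$ and $\delta\cdot\gamma=0$, then $\delta\cap[S]=0$ in $H_*(X,\bR)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertions (1) and (2) are bend-and-break and the Ionescu--Wi\'sniewski inequality; for K\"ahler manifolds see \cite[\S2]{Li26}.

For (3), take a $\bP_1$-bundle $R\to T$ over a compact K\"ahler manifold, with a map $R\to X$ whose image contains $S$, which sends the fibres to members of $V_x$ and a section to $x$. The pull-back of $\delta$ comes from $T$ and vanishes on the section, so it is zero. Choose a subvariety of $R$ mapping onto $S$, and cap it with a suitable power of a K\"ahler class. The result pushes forward to a positive multiple of $[S]$, and the projection formula gives the claim.
\end{proof}

The next lemma is an analytic variant of results in \cite[\S3]{HN13} and \cite[\S4]{Li26}. In it, $W$ is either $X$ or the total space of a family of K\"ahler manifolds with $X_0=X$.

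\begin{lemma}\label{limit}
Let $L$ be a line bundle on $W$, and let $\gamma$ be indecomposable on $X$ with $L\cdot\gamma=1$. Let $(C_s)_{s\in T}$ be an analytic family of compact $d$-cycles in $W$ over a manifold $T$, and let $D\subset T$ be a smooth divisor. Assume that $C_s\subset X$ for $s\in D$, and that for $s\notin D$ the cycle $C_s$ is a submanifold $\bP_d$ whose lines have class $\gamma$.

Let $\pi\colon U\to T$ be the normalised graph, with evaluation map $\mu\colon U\to W$. After removing a nowhere dense analytic subset of $D$, the map $\pi$ is a $\bP_d$-bundle, $\mu^*L$ is $\sO(1)$ on its fibres, and $\mu$ maps each fibre birationally onto its image.
\end{lemma}

\begin{proof}
Let $s\in D$. Any two points of $|C_s|$ lie on a limit of lines, which is an irreducible rational curve of class $\gamma$ in $|C_s|$. So $|C_s|$ is irreducible and lies in some $\Loc(V_x)$. It is Moishezon by Campana's criterion \cite{Ca81}.

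Apply Lemma~\ref{unsplit}(3) to $\delta=c_1(L)-\omega/(\omega\cdot\gamma)$. It shows that $L$ has positive top self-intersection on every subvariety of $|C_s|$. Hence $L$ is ample there, and $\mu^*L$ is ample on $U_s=\pi^{-1}(s)$.

For general $s\in D$ the map $\pi$ is flat along $U_s$, so $(\mu^*L)^d\cdot U_s=1$. Thus $U_s$ is irreducible, generically reduced, and birational to its image. The Cartier divisor $\pi^{-1}(D)$ in the normal space $U$ has no embedded components. It is therefore reduced, and so is the general $U_s$. Semicontinuity gives $h^0(U_s,\mu^*L)\geq d+1$. By \cite[I.1.1]{Fu90}, these properties characterise $(\bP_d,\sO(1))$.
\end{proof}

\begin{theorem}\label{scroll}
Let $X$ be a compact K\"ahler manifold of dimension $m+d$, where $d\geq1$ and $1\leq m\leq d+1$. Suppose that a dense Zariski open set $X^\circ$ is a $\bP_d$-bundle. Suppose also that the class $\gamma$ of its lines is indecomposable, and that $L\cdot\gamma=1$ for some line bundle $L$ on $X$. Then the bundle extends to a $\bP_d$-bundle $X\to Y$ over a compact K\"ahler manifold.
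\end{theorem}

\begin{proof}
Let $T_0$ be the component of the cycle space containing the fibres of $X^\circ$. The graph of this family is the graph of a meromorphic map $\varphi\colon X\dashrightarrow T_0$. Its indeterminacy set $I$ consists of the points lying on more than one member, and $I\cap X^\circ=\emptyset$.

Call a member \emph{regular} if it is the birational image of an immersion $\bP_d\to X$ which has trivial normal bundle and is a limit of embeddings of fibres of $X^\circ$. The universal deformation of such an immersion is a local biholomorphism
\[
\Phi\colon\bP_d\times\Delta^m\to X .
\]
An open subset of $\Delta^m$ parametrises fibres of $X^\circ$, so all of $\Delta^m$ parametrises members of $T_0$. The local inverses of $\Phi$ therefore extend $\varphi$ holomorphically. Hence a regular member does not meet $I$.

\begin{claim}\label{claim}
Let $T_1\subset T_0$ be a non-empty nowhere dense analytic set, and let $\Sigma\subset X$ be the union of its members. If every member meeting $\Sigma$ belongs to $T_1$, then $T_1$ contains a regular member.
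\end{claim}

Grant the claim. If $I\neq\emptyset$, the set of members meeting $I$ satisfies its hypothesis, and we get a contradiction. So $I=\emptyset$, and we may take for $T_1$ any single point. Thus every member is regular. After shrinking $\Delta^m$, the maps $\Phi$ are generically injective, hence open embeddings. They are the charts of a $\bP_d$-bundle $X\to Y$. The fibre integral of the $(d+1)$-st power of a K\"ahler form is a K\"ahler form on $Y$.

It remains to prove the claim. Let $F$ be an irreducible component of $\Sigma$, of codimension $a+1\geq1$.

\medskip\noindent\emph{Step 1. The blow-up of $F$ occurs in the family.}
Choose a smooth modification $\widehat X\to X$ which resolves $\varphi$ and dominates the blow-up of $F$. Let $\widehat E\subset\widehat X$ be the divisor given by that blow-up over the general point of $F$. It lies over $T_1$. By Hironaka's flattening theorem \cite{Hi75}, there is a resolution $T\to T_0$ such that $\widehat E$ dominates a divisor $D\subset T$.

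Replace $T$ by a Zariski open set meeting $D$. By Lemma~\ref{limit} we then have a $\bP_d$-bundle $\pi\colon U\to T$, and a map $\mu\colon U\to X$ which is an open embedding outside $G=\pi^{-1}(D)$. Put $P_y=\pi^{-1}(y)$ for $y\in D$.

At a general point of $\widehat E$, the induced map $\tau\colon\widehat X\dashrightarrow U$ is holomorphic and sends $\widehat E$ into $G$. The closure of $\mu(G)$ is irreducible, contains $F$ and lies in $\Sigma$, so it equals $F$. Therefore $d\mu$ has corank at least $a$ along $G$, and its Jacobian vanishes there to order at least $a$.

On the other hand, the Jacobian of $\mu\circ\tau$ vanishes along $\widehat E$ to order exactly $a$. Hence $\tau$ is a local isomorphism at a general point of $\widehat E$. So near some point of $G$, the map $\mu$ is the blow-up of $F$.

\medskip\noindent\emph{Step 2. The same holds along all of $G$.}
The cokernel of $T_U\to\mu^*T_X$ is supported on $G$ and has projective dimension at most one. So it is Cohen--Macaulay. On an open part of $G$ it is an $\sO_G$-module of rank $a$. Having no embedded components, it is an $\sO_G$-module everywhere, and then it is locally free, as $G$ is smooth.

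Consequently the kernel $K$ of $d\mu$ along $G$ is a subbundle of rank $a$. It is tangent to $G$ generically, hence everywhere. So $\mu|G$ has constant rank $\dim F$, and is locally a submersion onto a smooth branch of $F$.

Let $Z$ be the open part of the normalisation of $F$ which is smooth and immersed in $X$, and let $N$ be its normal bundle. Then $\mu|G$ lifts to a submersion $\rho\colon G\to Z$, and $d\mu$ makes $\sO_G(G)$ a subbundle of $\rho^*N$. Thus $\mu$ lifts locally to the blow-up of the branch. Comparing Jacobians, we see that the lift is a local isomorphism.

We obtain a local biholomorphism from $G$ to the bundle $\bP(N^*)$ of lines in $N$. It is injective because $\mu$ is injective outside $G$. From now on we regard $G$ as an open subset of $\bP(N^*)$. Since $\sO_G(G)$ is trivial on $P_y$, we have an exact sequence
\begin{equation}\label{NK}
0\to\sO_{P_y}\to\rho^*N|P_y\to K|P_y\to0 .
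\end{equation}

\medskip\noindent\emph{Step 3. We have $c_1(K|P_y)=0$.}
We may assume $a\geq1$. Let $Q$ be the connected component of the manifold $G\times_ZG$ containing the diagonal. The map $Q\to D\times D$ is proper. For general $(p,p')\in Q$, let $A\subset P_y\times P_{y'}$ be the connected component of its fibre through $(p,p')$. Then $A$ is a compact manifold with trivial normal bundle in $Q$, and
\begin{equation}\label{dim}
b:=\dim A\geq d+a-(m-1)\geq a .
\end{equation}
This is the only use of the bound on $m$. We can choose $(p,p')$ so that in addition:
\begin{enumerate}
\item[(i)] $p$ and $p'$ lie in a ball contained in $G\cap\bP(N^*_{\rho(p)})$;
\item[(ii)] $y\neq y'$;
\item[(iii)] $x=\mu(p)$ is a smooth point of $F$, it has only one preimage in each of $P_y$ and $P_{y'}$, and both are immersed there.
\end{enumerate}
Indeed, (i) holds near the diagonal, and the other conditions hold on dense open sets.

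Let $\sigma_0,\sigma_1\colon A\to G$ be the projections, and put $\beta=\rho\sigma_0=\rho\sigma_1$. The maps $\sigma_i$ correspond to two trivial line subbundles of $\beta^*N$. By (ii) these are distinct at every point, so they span a trivial subbundle of rank two.

The constant lines in this subbundle form a pencil of lifts $A\to\bP(N^*)$ of $\beta$. By (i), there is a path $\sigma_t$, $0\leq t\leq1$, in the pencil with $\sigma_t(p,p')\in G$ for all $t$. Consider the set of $t$ for which $\sigma_t(A)$ lies in a single fibre $P_{y_t}$. It is open because $A$ is compact and connected, and closed because $\pi$ is proper. So it is $[0,1]$.

Let $u\in A$ be different from $(p,p')$. By (iii) its image $x'\in X$ is different from $x$. The line in $P_{y_t}$ joining $\sigma_t(p,p')$ and $\sigma_t(u)$ maps to a curve of class $\gamma$ through $x$ and $x'$. By Lemma~\ref{unsplit}(1), this curve does not depend on $t$.

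The lines for $t=0$ and $t=1$ are thus two normalisations of one curve. By (iii), together they define a curve in $P_y\times_ZP_{y'}$ through $(p,p')$, and this curve lies in $A$. Hence $\sigma_0(A)$ is a cone with vertex $p$. Again by (iii), the finite map $\sigma_0$ is an embedding over a neighbourhood of $p$. So the cone is smooth at its vertex, and $\sigma_0$ maps $A$ isomorphically onto a linear subspace $\bP_b\subset P_y$.

Let $h$ be the hyperplane class. The bundle $T_Q|A$ is an extension of $\sigma_0^*T_G$ by $\sigma_1^*K$, and the normal bundle of $A$ is trivial. With \eqref{NK} this gives
\[
(1+h)^{b+1}=(1+h)^{d+1}c(\beta^*N),\qquad\text{so}\qquad c(\beta^*N)=(1+h)^{b-d}.
\]
If $b<d$, then $c_b(\beta^*N)=(-1)^b\binom{d-1}{b}h^b\neq0$. But $\beta^*N$ has rank $a+1$ and contains a trivial subbundle of rank two, so $c_b(\beta^*N)=0$ by \eqref{dim}. Hence $b=d$ and $c_1(K|P_y)=0$.

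\medskip\noindent\emph{Step 4. The member $\mu(P_y)$ is regular.}
The map $P_y\to X$ is generically an immersion. Therefore
\[
K|P_y\to\pi^*T_D|P_y=\sO^{m-1}
\]
is generically injective. As $c_1(K|P_y)=0$, some maximal minor of this map is a non-zero constant. So $K|P_y$ is a trivial subbundle of $\sO^{m-1}$, and $P_y\to Z$ is an immersion with trivial normal bundle.

Since $H^1(\bP_d,\sO)=0$, the sequence \eqref{NK} shows that the normal bundle of $P_y\to X$ is trivial too. This immersion is a limit of fibres of $X^\circ$, and its image belongs to $T_1$. The claim follows.
\end{proof}

\section{Deformations I: limits of the bundle structure}

In this section and the next, $\sX\to\Delta$ is a family of compact K\"ahler manifolds of dimension $2n+1$. We identify the homology and cohomology of all fibres with those of $\sX$. We assume that $c_1(X_t)=(n+1)\lambda$ with $\lambda$ integral. The image of $\lambda$ in the vector space $H^2(\sX,\sO_\sX)$ is torsion, hence zero. So $\lambda=c_1(\sL)$ for a line bundle $\sL$ on $\sX$.

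A \emph{fibre class} is the class $\ell$ of a line in a fibre of some $\bP_n$-bundle structure on some $X_t$. It satisfies $\lambda\cdot\ell=1$. We shall use Kodaira's stability theorem: a $\bP_n$-bundle structure on $X_t$ extends to one on $\sX$ over a neighbourhood of $t$ (\cite{Ko63}, see also \cite[Theorem 8]{DEP}).

\begin{proposition}\label{extend}
Let $\ell$ be a fibre class. Then $\ell$ is a sum of classes of rational curves in $X_0$. If an indecomposable class $\gamma$ on $X_0$ with $\lambda\cdot\gamma>0$ is proportional to $\ell$, then $X_0$ is a $\bP_n$-bundle.
\end{proposition}

\begin{proof}
By stability, the bundle structure giving $\ell$ exists over an open set $\Delta'\subset\Delta$. The component of the relative cycle space containing its lines is proper over $\Delta$, hence surjective. This proves the first assertion. It follows that $\gamma=(\lambda\cdot\gamma)\ell$ can be indecomposable only if $\gamma=\ell$.

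Let $T$ be the normalised component containing the fibres $\bP_n$. For $t\in\Delta'$, let $p\colon X_t\to Y_t$ be the bundle, and let $\omega,\eta$ be K\"ahler classes on $X_t,Y_t$. A cycle in $X_t$ homologous to a fibre has degree zero with respect to $p^*\eta\cdot\omega^{n-1}$, so it is itself a fibre. Therefore the graph of $T$ maps properly and bimeromorphically onto $\sX$.

The strict transform of $X_0$ in the graph lies over a divisor $D\subset T$. The smooth members of $T$ are K\"ahler deformations of $\bP_n$, hence are projective spaces. By Lemma~\ref{limit}, after shrinking $T$ to a Zariski open set meeting $D$, the normalised graph is a $\bP_n$-bundle $\pi\colon U\to T$.

The map $\mu\colon U\to\sX$ is a local isomorphism at a general point of $\pi^{-1}(D)$. Since $K_U-\mu^*K_\sX$ is trivial on the fibres of $\pi$, the Jacobian of $\mu$ vanishes on a union of fibres. After removing these, $\mu$ is an open embedding. By Zariski's main theorem, $\mu(\pi^{-1}(D))$ is Zariski open in $X_0$. Now apply Theorem~\ref{scroll} with $d=n$ and $m=n+1$.
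\end{proof}

We also need an invariant which separates contact manifolds from two Fano manifolds. With $x_i$ the Chern roots of $T_X$ and $\lambda=c_1(X)/(n+1)$, put
\[
\kappa(X)=\sum_i(2x_i-\lambda)^3-\lambda^3\in H^6(X,\bR).
\]
This class is constant in families.

\begin{lemma}\label{kappa}
If $X$ is contact, then $\kappa(X)=0$. If $X$ is a Fano manifold of dimension $2n+1$ with $b_2=2$, with $c_1$ divisible by $n+1$ and with $\kappa(X)=0$, then $X\simeq\bP(T_{\bP_{n+1}})$.
\end{lemma}

\begin{proof}
For a contact manifold one root is $\lambda$. The others are symmetric under $x\mapsto\lambda-x$, because $\ker\theta\simeq(\ker\theta)^*\otimes L$. So $\kappa=0$.

By Wi\'sniewski's classification \cite{Wi91a}, a Fano manifold of dimension $2n+1$ with $b_2\geq2$ and $c_1$ divisible by $n+1$ is one of
\[
\bP(T_{\bP_{n+1}}),\qquad\bP_n\times Q_{n+1},\qquad\bP\big(\sO_{\bP_{n+1}}(2)\oplus\sO_{\bP_{n+1}}(1)^{\oplus n}\big).
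\]
In the last two cases let $h$ be the hyperplane class of $Q_{n+1}$ or $\bP_{n+1}$, and put $u=\lambda-2h$. In both cases the Euler sequences give
\[
\kappa=(u-2h)^3+(u+2h)^3-2u^3=24h^2(\lambda-2h),
\]
which is non-zero by the Leray--Hirsch theorem.
\end{proof}

\section{Deformations II: proof of Theorem~\ref{B}}

By \cite{KPSW00,De02,Li26}, the contact fibre is of the form $\bP(T_Y)$. So the assumption of the previous section holds, and $\kappa=0$. Let $\Omega\subset\Delta$ be the set of those $t$ for which $X_t$ is a $\bP_n$-bundle. It is non-empty, and open by stability. We show that it is closed.

Suppose that some point of $\overline\Omega$, which we call $0$, is not in $\Omega$. By Proposition~\ref{extend}:
\begin{equation}\tag{$*$}\label{star}
\parbox{0.8\textwidth}{no indecomposable class $\gamma$ on $X_0$ with $\lambda\cdot\gamma>0$ is proportional to a fibre class.}
\end{equation}

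\begin{claim}\label{b2}
Let $\gamma$ be indecomposable on $X_0$ with $\lambda\cdot\gamma>0$. Let $S\subset X_0$ be an irreducible subvariety of dimension $k\geq n+1$ such that $\delta\cap[S]=0$ whenever $\delta\in H^2(X_0,\bR)$ and $\delta\cdot\gamma=0$. Then $k=n+1$ and $b_2(X_0)=2$.
\end{claim}

Indeed, fix a bundle structure $p\colon X_t\to Y_t$ with fibre class $\ell$, and a K\"ahler class $\omega$ on $X_0$. We have $\ell^\perp=p^*H^2(Y_t,\bR)$. So by \eqref{star} there is $\eta\in H^2(Y_t,\bR)$ with $p^*\eta\cdot\gamma=\omega\cdot\gamma$. Then
\begin{equation}\label{eta}
\eta^k\cdot p_*[S]=\omega^k\cdot[S]>0 .
\end{equation}
Hence $k=n+1$, and $p_*[S]$ is a non-zero multiple of $[Y_t]$. If now $p^*\eta'\cdot\gamma=0$, then $\eta'\cap p_*[S]=0$, so $\eta'=0$. Thus $b_2(Y_t)=1$, which proves the claim.

\medskip\noindent\emph{Step 1. We have $h^{2,0}(X_0)=0$.}
By Proposition~\ref{extend}, $X_0$ contains rational curves of positive $\lambda$-degree. Choose one of minimal volume among them. Its class $\gamma$ is indecomposable, since any decomposition would contain a curve of positive $\lambda$-degree and smaller volume. Let $V$ be a component of the space of rational curves of class $\gamma$.

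If $V$ does not cover $X_0$, then $\dim\Loc(V_x)\geq n+1$ by Lemma~\ref{unsplit}(2). By Lemma~\ref{unsplit}(3) and Claim~\ref{b2} we get $b_2(X_0)=2$, and so $h^{2,0}(X_0)=0$.

If $V$ covers $X_0$, its general member is free. It then deforms to a free curve on $X_t$ for small $t$. The class $\gamma$ is indecomposable on $X_t$ for small $t$, since decompositions would have a limit on $X_0$. Choose such a $t$ in $\Omega$, and a bundle structure $p\colon X_t\to Y_t$.

By Lemma~\ref{unsplit}(2), through every point of $X_t$ there passes a subvariety $S$ of dimension at least $n$, swept out by curves of class $\gamma$ through that point. The computation \eqref{eta}, now on $X_t$, shows that $\dim p(S)=\dim S$. So the rational quotient of the $(n+1)$-fold $Y_t$ has dimension at most one. Hence $h^{2,0}(Y_t)=0$, and $h^{2,0}(X_0)=h^{2,0}(X_t)=0$.

\medskip\noindent\emph{Step 2. The projective case.}
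Now $X_0$ is projective and $K_{X_0}$ is not nef. Let $\psi\colon X_0\to W$ be the contraction of a $K$-negative extremal ray. Let $\gamma$ now be the class of a rational curve of minimal degree in this ray. It is indecomposable, and $-K_{X_0}\cdot\gamma\geq n+1$. By the Ionescu--Wi\'sniewski inequality \cite{Wi91c}, either the general fibre of $\psi$ has dimension $n$, or some fibre has a component $S$ of dimension at least $n+1$.

In the first case the general fibre is $\bP_n$ by the Kobayashi--Ochiai theorem, and its lines have class $\gamma$ and $\lambda$-degree one. Theorem~\ref{scroll} gives $0\in\Omega$, a contradiction.

In the second case, every class orthogonal to $\gamma$ comes from $W$, because $h^{2,0}=0$. So Claim~\ref{b2} gives $\dim S=n+1$ and $b_2=2$. Let $H$ be the pull-back of a sufficiently ample line bundle on $W$. Then $H$ is spanned, and $H^1(X_0,H)=0$ by Kodaira vanishing. So $H$ extends to the nearby fibres and is spanned there. An ample bundle on $X_0$ likewise extends to an ample bundle on them.

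Fix a small $t\in\Omega$, with fibre class $\ell$. As in \cite{Wi91b}, we use the hard Lefschetz theorem. If $H$ were ample on $X_t$, the cap product
\[
c_1(H)\cap\colon H_{2n+2}(X_t,\bR)\to H_{2n}(X_t,\bR)
\]
would be injective. But it kills $[S]\neq0$. Hence $H$ is nef but not ample on $X_t$.

By \eqref{star}, $\ell$ is not proportional to $\gamma$. So the two edges of the closed cone of curves of $X_t$ are spanned by $\ell$ and $\gamma$. Since $\lambda$ is positive on both, $X_t$ is Fano. By Lemma~\ref{kappa}, $X_t\simeq\bP(T_{\bP_{n+1}})$. Both extremal rays of this manifold are spanned by fibre classes, which contradicts \eqref{star}.

\medskip\noindent\emph{Step 3. Conclusion.}
We have shown that $\Omega=\Delta$. By stability, over a neighbourhood of any point of $\Delta$ there is a $\bP_n$-bundle $p\colon\sX\to\sY$, where $\sY$ is a family of compact K\"ahler manifolds. As $\sL$ has degree one on the lines, $\sX\simeq\bP(\sE)$ with $\sE=p_*\sL$.

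If $\sE|Y_t$ is a twist of $T_{Y_t}$, then $X_t$ is contact. Conversely, a contact line bundle on $X_t$ has degree one on the lines. Step 4 of the proof of Proposition~\ref{oneform} then gives $X_t\simeq\bP(T_{Y_t})$ over $Y_t$, so $\sE|Y_t$ is a twist of $T_{Y_t}$.

Finally, to prove $\Omega=\Delta$ we used only that one fibre is a $\bP_n$-bundle, that $c_1$ is divisible by $n+1$, and that $\kappa=0$. All three properties pass to every fibre. The argument can therefore be repeated along a chain of families. \qed

\end{document}
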